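\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}^1}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{A Lam--Postnikov--Pylyavskyy inequality for vexillary double Grothendieck polynomials}}
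\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $\GG_{u\vee v}\GG_{u\wedge v}-\GG_u\GG_v$ expands positively in double Grothendieck polynomials whenever $u$ and $v$ are vexillary permutations whose essential sets lie on one lattice path. For such pairs this establishes, in equivariant $K$-theory, the vexillary inequality proposed by Guo, Kang and Liu. The proof compares canonical forms on two degenerations of products of degeneracy loci.

\vspace*{1\baselineskip}
\noindent\textit{Key Words:} Grothendieck polynomials, degeneracy loci, Bott--Samelson resolutions, positivity.

\noindent\textit{Mathematics Subject Classification 2020:} Primary: 14M15, 14N15; Secondary: 05E14, 14M27, 19L47.
\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this paper is to compare, coefficient by coefficient, products of Schubert classes in the equivariant $K$-theory of the flag manifold. The model for such comparisons is the theorem of Lam, Postnikov and Pylyavskyy \cite{LPP}: for any two partitions
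$$s_{\lambda\cup\mu}\,s_{\lambda\cap\mu}-s_\lambda\, s_\mu$$
is a nonnegative combination of Schur functions. Their proof combines the Temperley--Lieb immanants of Rhoades and Skandera \cite{RS} with a positivity theorem of Haiman \cite{Ha}. Thomas and Yong \cite[Conjecture 9.2]{TY} predicted that the inequality persists in the $K$-theory of Grassmannians. Recently Guo, Kang and Liu, who record this prediction as open, proved an inequality of the same shape for hybrid Grothendieck polynomials and proposed extensions in two further directions: to equivariant theories, and from Grassmannian to vexillary permutations \cite[Conjectures 1.12 and 1.14--1.17]{GKL}.

Each of the two products is known to be positive by the work of Brion \cite{Br02} and of Anderson, Griffeth and Miller \cite{AGM}, in which a structure constant appears as the dimension of a cohomology group. The difficulty is that the groups attached to two different products live on unrelated varieties. We will relate them by a degeneration.

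Let us describe our results. We write $\GG_w$ for the double $\beta$-Grothendieck polynomials of Fomin and Kirillov \cite{FK}, we set $a_j:=(y_j-y_{j+1})/(1+\beta y_{j+1})$ and we write $\Phi\preceq\Psi$ if
$$\Psi-\Phi=\sum_w c_w\,\GG_w\quad\text{with}\quad c_w\in\NN[\beta,a_1,a_2,\ldots]\ .$$
Order the points of $\NN^2$ by declaring $(p,q)\leq(p',q')$ if $p\leq p'$ and $q\geq q'$. A \textit{chain} of length $k$ is a strictly increasing sequence $P$ of points $P_i=(p_i,q_i)$, $1\le i\le k$, with $0\leq p_i-i\leq q_i$. Requiring the north-west $p_i\times q_i$ corner of a matrix to have rank at most $p_i-i$ for all $i$ defines the matrix Schubert variety of a vexillary permutation $w(P)$, of shape $\lambda_i=q_i-p_i+i$. Two chains $P$ and $P'$ of the same length are \textit{aligned} if their union is totally ordered. Any two permutations whose essential sets lie on one increasing lattice path come from aligned chains (remark \ref{rem path}).

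\begin{theorem}\label{thm main}
Let $P$ and $P'$ be aligned chains and set $u=w(P)$, $v=w(P')$. Let $u\vee v$ and $u\wedge v$ be the permutations of the chains $(\min(P_i,P'_i))_i$ and $(\max(P_i,P'_i))_i$, whose shapes are the union and the intersection of those of $u$ and $v$. Then
$$\GG_u\,\GG_v\ \preceq\ \GG_{u\vee v}\,\GG_{u\wedge v}\ .$$
\end{theorem}

For instance the chains $((1,3),(3,2))$ and $((2,3),(2,2))$ give, for $\beta=0$ and $\mathbf y=0$,
$$\mathfrak S_{4312}\mathfrak S_{1432}-\mathfrak S_{4132}\mathfrak S_{3412}=\mathfrak S_{561234}+\mathfrak S_{462135}\ .$$
Grassmannian permutations with descent at $k$ correspond to the chains with all $p_i=k$, which are always aligned. The theorem therefore contains the prediction of Thomas and Yong for Grassmannians and its equivariant form. On the other hand, two vexillary permutations need not come from aligned chains. For such pairs we prove nothing, so we do not claim the vexillary conjectures of \cite{GKL} in full.

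Theorem \ref{thm main} is a case of a more general statement, in which the matching criterion of \cite{RS} appears. A \textit{word} is a sequence $c\in\{\pm1\}^{2k}$ with sum zero. We denote by $\mathcal M(c)$ the set of noncrossing perfect matchings of $\{1,\ldots,2k\}$ in which every arc joins opposite signs. Given points $Q_1\leq\cdots\leq Q_{2k}$, we call $c$ \textit{admissible} if the two subsequences $P^+$ and $P^-$ selected by its signs are chains. In this case we set $\GG[c]:=\GG_{w(P^+)}\GG_{w(P^-)}$.

\begin{theorem}\label{thm words}
Let $c$ and $c'$ be admissible words for $Q_1\leq\cdots\leq Q_{2k}$. If $\mathcal M(c')\subseteq\mathcal M(c)$, then $\GG[c']\preceq\GG[c]$.
\end{theorem}

To prove it we impose the two sets of rank conditions on matrices $A+sC$ and $A-sC$ and let $s$ tend to $0$, as in the fusion construction of \cite{MV}. The local model of this family is a conjugacy class of triangular matrices which degenerates to a union of orbital varieties. Such limits, and their relation with matchings, are familiar from \cite{DZ,MO}. The heart of the paper is proposition \ref{prop injection}, which shows that an inclusion between two limits induces an inclusion between the limits of the canonical forms. The passage from canonical forms to structure constants follows the method of \cite{Br02,AGM}.

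The paper is organised as follows. Section 2 recalls the polynomials and their geometric meaning. Section 3 studies the local model, and section 4 derives the inequalities. The appendix shows that the inequality fails for general joins and meets in the Bruhat order.

\paragraph*{Notations and conventions:}
We work over $\CC$. A variety $V$ has rational singularities if $\OO_V\to R\rho_*\OO_{\widehat V}$ is an isomorphism for a resolution $\rho:\widehat V\to V$; it is then normal and Cohen--Macaulay, and $R\rho_*\omega_{\widehat V}=\omega_V$. We use the Grauert--Riemenschneider theorem and the following case of Kawamata--Viehweg vanishing \cite[\S1-2]{KMM}. Let $Z$ be smooth and projective over $\Aff$, and let $\partial$ be a simple normal crossing divisor which is the support of an effective divisor, nef and big over $\Aff$. Then $H^i(Z,\omega_Z(\partial))=0$ for $i>0$.

\section{Grothendieck polynomials and degeneracy loci}

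In this section we collect the known facts that allow us to express a coefficient of a product as an Euler characteristic.

\paragraph*{Double Grothendieck polynomials:}
Set $x\oplus y:=x+y+\beta xy$. For the longest element of $S_n$ one has $\GG_{w_0}=\prod_{i+j\leq n}(x_i\oplus y_j)$, and $\GG_w=\partial_i((1+\beta x_{i+1})\GG_{ws_i})$ whenever $l(w)<l(ws_i)$, where $\partial_i$ is the usual divided difference. These polynomials are homogeneous if $\deg\beta=-1$, so nothing is lost by setting $\beta=-1$. We do so until the end of the proof of theorem \ref{thm words}.

Let $E$ and $F$ have bases $e_1,\ldots,e_n$ and $f_1,\ldots,f_n$, on which a torus $T$ of rank $2n$ acts by characters $\varepsilon_i$ and $\varphi_j$. Write $E_p=\langle e_1,\ldots,e_p\rangle$, $F^q=\langle f_{q+1},\ldots,f_n\rangle$ and $M={\rm Hom}(E,F)$. The $p\times q$ corner of $A\in M$ is the induced map $E_p\to F/F^q$. Under the substitution
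$$x_i=1-\varepsilon_i\ ,\qquad y_j=1-\varphi_j^{-1}\ ,\qquad a_j=1-\varphi_{j+1}\varphi_j^{-1}\ ,$$
$\GG_w$ is the class in $K_T(M)$ of the structure sheaf of the matrix Schubert variety $\Omega_w$ \cite[Theorem A]{KM}. We denote by $B^-\subset GL(F)$ the stabiliser of all the $F^q$ and by $N^+$ the opposite unipotent group. The invertible elements of $\Omega_w$ define the $B^-$-stable Schubert variety $X^w$ of codimension $l(w)$ in the flag manifold of $F$. For $n$ large a product $\GG_u\GG_v$ is a combination of the $\GG_w$ with $w\in S_n$, and its coefficients lie in $\ZZ[a_1,\ldots,a_{n-1}]$ by \cite[\S5]{AGM}.

\paragraph*{Chains and Kempf--Laksov resolutions:}
Let $P$ be a chain and let $n$ be large. The rank conditions of $P$ say that the graph of $A$ meets $E_{p_i}\oplus F^{q_i}$ in dimension at least $i$. These subspaces of $E\oplus F$ form a flag, with dimensions $n+i-\lambda_i$. Hence the locus is an open subset, containing $A=0$, of the Schubert variety of shape $\lambda$ in ${\rm Gr}(n,E\oplus F)$. It is irreducible of codimension $|\lambda|$ and has rational singularities. This is $\Omega_{w(P)}$; see \cite[\S9]{Fu}. It is resolved, as in \cite{KL}, by
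\begin{equation}\label{eq KL}
R(P):=\{(A,K_1\subset\cdots\subset K_k)\ |\ \dim K_i=i,\ K_i\subseteq E_{p_i},\ A(K_i)\subseteq F^{q_i}\}\ .
\end{equation}
The flags with $K_i\subseteq E_{p_i}$ form a tower of projective bundles of dimension $\sum(p_i-i)$. In its product with $M$ the variety $R(P)$ is the zero scheme of a section of a bundle of rank $\sum q_i$. Since the singularities are rational, the Koszul class of this bundle pushes forward to $\GG_{w(P)}$.

\begin{remark}\label{rem path}
An increasing lattice path from $(0,n)$ to $(n,0)$ defines a complete flag of subspaces $E_p\oplus F^q$. Suppose that it contains the essential set of $w$. The rank conditions at the essential set define $\Omega_w$ \cite[\S3]{Fu}, and they are Schubert conditions for this flag. Hence $\Omega_w$ is the trace on $M$ of a Schubert variety of ${\rm Gr}(n,E\oplus F)$, and $w=w(P)$ for a chain of length $n$ on the path. The permutation $u\wedge v$ of theorem \ref{thm main} may depend on the path; the theorem holds for every choice.
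\end{remark}

\paragraph*{Bott--Samelson bundles:}
We now recall the mixing construction of \cite{AGM}. Fix $w\in S_n$ and $I\in\NN^{n-1}$. On $\PP:=\prod_j\PP^{I_j}$ define line bundles by $\cL_n=\OO$ and $\cL_j=\cL_{j+1}\otimes\OO_j(1)$, and set
$$\cF:=\bigoplus_j\cL_j\ ,\qquad \cF^q:=\bigoplus_{j>q}\cL_j\ .$$
Let $X_w$ be the $N^+$-stable Schubert variety of dimension $l(w)$. Choose a Bott--Samelson resolution of $X_w$ and let $S\to\PP$ be the associated bundle having it as fibre. The variety $S$ is smooth and projective of dimension $l(w)+|I|$, and it carries a tautological flag $\cE_1\subset\cdots\subset\cE_n=\cF$. We denote by $\partial\subset S$ the sum of the Bott--Samelson boundary and of the pull-backs of one hyperplane from each factor with $I_j>0$. This is a simple normal crossing divisor. For $\Phi\in K_T(M)$ we let $\Phi_S\in K(S)$ be obtained by substituting $\cE_i/\cE_{i-1}$ for $\varepsilon_i$ and $\cL_j$ for $\varphi_j$.

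\begin{lemma}\label{lem test}
1) If $\Phi=\sum c_{w',I'}\,a^{I'}\GG_{w'}$ with $w'\in S_n$ and $c_{w',I'}\in\ZZ$, then $c_{w,I}=\chi(S,\Phi_S\otimes\OO(-\partial))$.

2) There is a nef effective divisor with support $\partial$ whose restriction to every subvariety not contained in $\partial$ is big.
\end{lemma}

\begin{proof}
The ideal sheaf of the Bott--Samelson boundary has derived direct image $\OO_{X_w}(-\partial X_w)$; this follows from the description of the two canonical sheaves in \cite[\S\S2.2, 3.4]{BK}. The classes of these sheaves form the basis dual to the $[\OO_{X^w}]$ for the equivariant Euler characteristic \cite[\S4]{AGM}. Hence integration along the fibres of $S\to\PP$ extracts the coefficient of $\GG_w$. On $\PP$ the class $a_j$ is that of a hyperplane, and $\chi(\PP^m,\OO(-1))$ is $1$ for $m=0$ and $0$ otherwise. This proves 1).

The boundary of $X_w$ is the support of an ample torus-invariant divisor. On the bundle over $\PP$ with fibre $X_w$ the associated divisor becomes ample after adding a large multiple of the hyperplanes. Its pull-back to $S$ proves 2), because the resolution is an isomorphism off the boundary.
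\end{proof}

\section{Triangular square roots of a scalar}

This section is devoted to the local model. Let $B\subset GL_{2k}$ be the group of upper triangular matrices and $\mathfrak b$ its Lie algebra. The group $B$ acts by conjugation on the scheme
$$\cY:=\{(J,s)\in\mathfrak b\times\Aff\ |\ J^2=s^2\}\ .$$
For a word $c$ let $Y_c\subseteq\cY$ be the closure of the set of pairs with $s\neq0$ and $J_{jj}=c_js$ for all $j$. For fixed $s\ne0$ these pairs form a single $B$-orbit, of dimension $k^2$. We fix a $B$-equivariant projective resolution $\widehat Y_c\to Y_c$ which is an isomorphism over $s\neq0$ and we set
$$\Gamma_c:=H^0(\widehat Y_c,\omega_{\widehat Y_c})\ .$$
Our goal is the following

\begin{proposition}\label{prop injection}
If $\mathcal M(c')\subseteq\mathcal M(c)$, there is an injective $B$-equivariant homomorphism of $\OO(\cY)$-modules $\Gamma_{c'}/s\Gamma_{c'}\to\Gamma_c/s\Gamma_c$.
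\end{proposition}

\subsection{A common model for all words}

The group $\mathbf G:=GL_{2k}\times\Gm$ acts on pairs $(J,s)\in\mathfrak{gl}_{2k}\times\Aff$ by conjugation and scaling, and we set $\mathbf B:=B\times\Gm$. Let $X$ be the closure of the orbit
$$O:=\{(J,s)\ |\ J^2=s^2,\ {\rm tr}\,J=0,\ s\neq0\}\simeq GL_{2k}/(GL_k\times GL_k)\times\Gm\ .$$
This orbit is spherical of rank $k+1$. Let $O_0\subset X$ be the orbit of the pairs $(J,0)$ with $J^2=0$ and ${\rm rank}\,J=k$. The variety $X$ is smooth along the divisor $O_0$: if the south-west $k\times k$ block of $J$ is invertible, the equation $J^2=s^2$ just determines the two eastern blocks from the two western ones and $s$.

Recall that a normal embedding of $O$ is \textit{toroidal} if the closure of a $\mathbf B$-stable divisor of $O$ never contains a $\mathbf G$-orbit.

\begin{lemma}\label{lem toroidal}
There is a smooth toroidal embedding $\wt X$ of $O$, proper over $X$, on which the divisor of $s$ is a reduced simple normal crossing divisor $D_0+\cdots+D_k$. On $D_r$ the matrix $J$ has rank at most $r$, and $\wt X\to X$ is an isomorphism over $O\cup O_0$.
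\end{lemma}

\begin{proof}
We use the following facts from the Luna--Vust theory \cite{LV,Kn}. Up to scaling, every invariant valuation of $\CC(O)$ is the order of vanishing along the general translate of a point of $O(\CC((t)))$, and it is determined by its values on the lattice $\Lambda$ of $\mathbf B$-eigenfunctions modulo constants. A cone of invariant valuations generated by a basis of ${\rm Hom}(\Lambda,\ZZ)$ defines a smooth toroidal embedding, whose boundary has simple normal crossings and one component for each generator. A morphism of embeddings is proper if every invariant valuation with a centre on the target has a centre on the source.

Consider a point of $O(\CC((t)))$. Acting by $\mathbf G(\CC[[t]])$ we may assume that $s=t^m$ and that the first $k$ basis vectors span the kernel of $J-s$. The north-east block can then be put in Smith form and changed by any integral multiple of $s$. So $J$ becomes the direct sum of the blocks
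$$\begin{pmatrix}t^m&t^{m-d_i}\\0&-t^m\end{pmatrix},\qquad d_1\geq\cdots\geq d_k\geq0\ .$$
For $1\leq r\leq k$ the south-west $r\times r$ minor of $J/s$ is a $\mathbf B$-eigenfunction. Its order along the general translate is $-(d_1+\cdots+d_r)$: no $r\times r$ minor has smaller order, and a permutation of the basis attains this value. Since $\Lambda$ has rank $k+1$, it follows that these minors and $s$ form a basis of $\Lambda$, and that $(m;d_1,\ldots,d_k)$ are integral coordinates on the dual lattice.

The valuation has a centre on $X$ exactly when $m\geq d_1$. The cone $m\geq d_1\geq\cdots\geq d_k\geq0$ is generated by the basis $(1;1^r,0^{k-r})$, $0\leq r\leq k$, and we let $\wt X$ be the corresponding embedding. It maps properly to $X$, and the assertions on $s$ and on the rank can be read off the blocks. Finally, a proper birational map to a smooth variety is an isomorphism in codimension one, so the last assertion follows by equivariance.
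\end{proof}

The argument of the next lemma is due to Brion \cite{Br01,Br03}; we include it in the form we need.

\begin{lemma}\label{lem Brion}
Let $V\subseteq\wt X$ be the closure of a $\mathbf B$-orbit of $O$. Then

1) $V$ has rational singularities;

2) each scheme $V\cap D_r$ is reduced;

3) for $r\neq r'$ the set $V\cap D_r\cap D_{r'}$ has codimension at least $2$ in $V$.
\end{lemma}

\begin{proof}
We use descending induction on $\dim V$, the case $V=\wt X$ being clear. If $V\neq\wt X$, then $V$ lies in the closure of a $\mathbf B$-stable divisor of $O$, because the open $\mathbf B$-orbit is affine. Hence $V$ contains no $\mathbf G$-orbit. Consider the locus where 1) fails, the locus where 2) fails and the union of the components violating 3). It is enough to show that each of them is stable under every minimal parabolic subgroup $\mathbf P\supset\mathbf B$. This is obvious if $\mathbf PV=V$.

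Otherwise the lemma holds for $V':=\mathbf PV$ and we consider
$$\pi:W:=\mathbf P\times^{\mathbf B}V\longrightarrow V'\ ,\qquad W\subset \mathbf P/\mathbf B\times V'=\PP^1\times V'\ .$$
Let $x$ belong to the open $\mathbf B$-orbit of $V$. Its stabiliser $\mathbf P_x$ is the group of units of an associative algebra, so it is connected. The $\mathbf B$-orbits in $\mathbf Px$ correspond to the $\mathbf P_x$-orbits in $\PP^1$, and $\mathbf Bx$, having codimension one, corresponds to a single point. Thus $\pi$ is birational. As $V'$ is normal, $\pi_*\OO_W=\OO_{V'}$. Moreover $R^1\pi_*\OO_W=0$, since it is a quotient of the first direct image of $\OO_{\PP^1\times V'}$.

If a coherent sheaf $\mathcal H$ on $W$ has $\pi_*\mathcal H=0$, then its support is a union of whole lines $\PP^1\times\{v\}$. Indeed, if it met such a line in a finite nonempty set, it would be finite over a neighbourhood of $v$ and the direct image would not vanish. In particular, if the support is $\mathbf P\times^{\mathbf B}\Sigma$, then $\Sigma$ is $\mathbf P$-stable.

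For 1) we apply this to the cohomology sheaves of the cone of $\OO_W\to R\rho_*\OO_{\widehat W}$, where $\rho$ is a resolution. The cone is killed by $R\pi_*$ because $V'$ has rational singularities, and so is each cohomology sheaf because the fibres have dimension at most one. For 2) we apply it to the nilradical of $\pi^{-1}(V'\cap D_r)$. By the projection formula the structure sheaf of this Cartier divisor has direct image $\OO_{V'\cap D_r}$, which is reduced. For 3) let $\Sigma$ be a component of dimension $\dim V-1$. The irreducible set $\mathbf P\Sigma$ lies in $V'\cap D_r\cap D_{r'}$, whose dimension is at most $\dim V-1$, so $\mathbf P\Sigma=\Sigma$.
\end{proof}

Let $\wt Y_c$ be the closure in $\wt X$ of the $\mathbf B$-orbit $Y_c\cap O$ and set $\Delta_c:=\wt Y_c\cap D_k$. By the lemma $\Delta_c$ is reduced and Cohen--Macaulay of pure dimension $k^2$, the function $s$ has only simple zeros on $\wt Y_c$, and $\Gamma_c=H^0(\wt Y_c,\omega_{\wt Y_c})$.

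\begin{lemma}\label{lem matchings}
If $\mathcal M(c')\subseteq\mathcal M(c)$, then $\Delta_{c'}$ is a closed subscheme of $\Delta_c$.
\end{lemma}

\begin{proof}
For a perfect matching $\tau$ let $J_\tau$ be the matrix with an entry $1$ in position $(i,j)$ for every arc $i<j$, and zeros elsewhere. By \cite{Me} the $J_\tau$ represent the $B$-orbits of upper triangular matrices of square zero and rank $k$, and the orbit of $J_\tau$ has dimension $k^2$ minus the number of crossings. By part 3) of lemma \ref{lem Brion} every component of $\Delta_c$ meets the open orbit $O_0$ of $D_k$. So $\Delta_c$ is the reduced union of the closures of the orbits of those $(J_\tau,0)\in Y_c$ for which $\tau$ is noncrossing. It remains to see that these are precisely the $\tau\in\mathcal M(c)$.

If $\tau\in\mathcal M(c)$, then $(J_\tau+s\,{\rm diag}(c),s)$ lies in $Y_c$ for all $s$. Conversely let $(J_\tau,0)\in Y_c$ with $\tau$ noncrossing and let $i<j$ be an arc. The diagonal blocks of $J_\tau$ indexed by $[i,j]$ and $[i+1,j-1]$ have rank equal to half their size. At nearby points of $Y_c\cap O$ the corresponding blocks of both $J-s$ and $J+s$ have at least this rank. Hence each of the two intervals contains as many positive as negative signs, and $c_i=-c_j$.
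\end{proof}

\subsection{Limits of canonical forms}

The other components of the fibre $s=0$ are not comparable for different words. We now show that they do not contribute.

\begin{lemma}\label{lem vanishing}
Every $\eta\in\Gamma_c$ vanishes along every component $\Sigma$ of $\wt Y_c\cap D_r$ with $r<k$.
\end{lemma}

\begin{proof}
The local ring $R$ of $\Sigma$ is a discrete valuation ring with uniformiser $s$. We view $J$ as an endomorphism of $L:=R^{2k}$ preserving the standard flag $L_\bullet$, and we denote reduction modulo $s$ by a bar. The modules $L^\pm:={\rm Ker}(J\mp s)$ are direct summands of rank $k$ and $(J\pm s)L\subseteq L^\pm$.

As $\bar J$ has rank less than $k$, there is a least index $i_\pm$ such that $L^\pm\cap L_{i_\pm}$ contains a vector $v_\pm$ with $\bar v_\pm\notin{\rm Im}\,\bar J$. The module $L^\pm\cap L_i$ only grows when $c_i=\pm1$, so $i_+\neq i_-$. By symmetry we may assume that $i_+<i_-=:j$.

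The submodule $L':=(J-s)^{-1}(L_{j-1})$ is a direct summand containing $L^+$ and $L_{j-1}$. We claim that $v_-\notin L'+sL$. If $v_-=v'+sv''$ with $v'\in L'$, then applying $J-s$ gives
$$s^{-1}(J-s)v'=-2v_--(J-s)v''\ .$$
This vector lies in $L^-\cap L_{j-1}$ and its reduction is not in ${\rm Im}\,\bar J$, against the choice of $j$. Hence there is a linear form $\phi:L\to R$ which vanishes on $L'$ and has $\phi(v_-)=1$. The matrix $\delta:=v_+\otimes\phi$ is strictly upper triangular and satisfies
$$\delta^2=0\ ,\qquad J\delta=s\delta\ ,\qquad \delta J=-s\delta\ .$$
Therefore, on a smooth neighbourhood $U$ of the generic point of $\Sigma$, we obtain a dominant morphism
$$\Psi:U\times\Aff\to Y_c\ ,\qquad \Psi(\,\cdot\,,t)=(J+t\delta,s)\ .$$
By properness it lifts to $\widehat Y_c$ outside codimension two, so the differential form $\Psi^*\eta$ is regular. Let $\xi$ be the rational vector field on $Y_c$ with $\xi(J)=\delta$ and $\xi(s)=0$. Contracting $\Psi^*\eta$ with $\partial/\partial t$ and restricting to $t=0$, we find that $\iota_\xi\eta$ is regular on $U$.

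Suppose that $\eta$ does not vanish along $\Sigma$. Since $\eta$ has top degree, $\xi$ is then a derivation of $R$, and it preserves $sR$ because $\xi(s)=0$. On the other hand $\bar\delta$ maps $\bar v_-\in{\rm Ker}\,\bar J$ to $\bar v_+\notin{\rm Im}\,\bar J$. Thus some minor of size $1+{\rm rank}\,\bar J$ has nonzero derivative at $\bar J$ in the direction $\bar\delta$. This minor of $J$ lies in $sR$ and $\xi$ maps it to a unit, a contradiction.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop injection}]
Write $\omega$ for the canonical sheaf of $\wt Y_c$. It is reflexive and $s$ has simple zeros, so lemma \ref{lem vanishing} gives $s^{-1}\Gamma_c=H^0(\wt Y_c,\omega(\Delta_c))$. Since $\wt Y_c$ has rational singularities and is proper and birational over the affine variety $Y_c$, one has $H^1(\wt Y_c,\omega)=0$. The adjunction sequence
$$0\to\omega\to\omega(\Delta_c)\to\omega_{\Delta_c}\to0$$
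then yields $\Gamma_c/s\Gamma_c\simeq H^0(\Delta_c,\omega_{\Delta_c})$, and the same holds for $c'$. By lemma \ref{lem matchings} the scheme $\Delta_{c'}$ is closed in $\Delta_c$ and has the same dimension, so
$$\omega_{\Delta_{c'}}=\mathcal Hom(\OO_{\Delta_{c'}},\omega_{\Delta_c})\subseteq\omega_{\Delta_c}\ .$$
All these maps are $\OO(\cY)$-linear, and they are equivariant because $B$ fixes $s$.
\end{proof}

\section{The inequalities}

We first realise each coefficient of $\GG[c]$ as the rank of a module of logarithmic forms. We then compare these modules at $s=0$.

\subsection{A family of pairs of degeneracy loci}

Fix points $Q_j=(p_j,q_j)$ as in theorem \ref{thm words}. For every admissible word the lengths of $w(P^+)$ and $w(P^-)$ add up to
$$\ell:=\sum_{j=1}^{2k}(q_j-p_j)+k(k+1)\ .$$
Take $n$ so large that all the products $\GG[c]$ expand within $S_n$. Fix $w$ and $I$, let $S$ and $\partial$ be as in lemma \ref{lem test}, and denote by $m_{w,I}(c)$ the coefficient of $a^I\GG_w$ in $\GG[c]$.

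Let $\cN$ be the affine space of pairs $\gamma=(\gamma_1,\gamma_2)$ such that $\gamma_1-1$ and $\gamma_2$ are sections over $\PP$ of $\bigoplus_{j<j'}\mathcal Hom(\cL_{j'},\cL_j)$. This bundle is globally generated. For $s\in\Aff$ let $z_s$ be the endomorphism $(v_1,v_2)\mapsto(s^2v_2,v_1)$ of $\cF\oplus\cF$. We define $\cQ$, projective over $S\times\cN\times\Aff$, as the scheme of $z_s$-stable flags $\cK_1\subset\cdots\subset\cK_{2k}\subseteq\cF\oplus\cF$, with $\cK_j$ of rank $j$, such that
\begin{equation}\label{eq Q}
v_2\in\cE_{p_j}\quad\text{and}\quad\gamma_1v_2+\gamma_2v_1\in\cF^{q_j}\qquad\text{for all }(v_1,v_2)\in\cK_j\ .
\end{equation}
Let $\cP\to\cQ$ be the $B$-torsor of bases adapted to the flag. Taking the matrix of $z_s$ in such a basis gives a $B$-equivariant morphism $\cP\to\cY$. None of this depends on a word.

\begin{lemma}\label{lem smooth}
The morphism $\cP\to\cY\times S$ is smooth of relative dimension $\dim\cN+\sum_j(p_j-q_j)$.
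\end{lemma}

\begin{proof}
A basis in which $z_s$ has matrix $J$ is an injective map of the form $(\theta J,\theta):\CC^{2k}\to\cF\oplus\cF$. The first condition in (\ref{eq Q}) says that the $j$-th column of $\theta$ lies in $\cE_{p_j}$. The pairs $(\theta,\gamma)$ satisfying it form a scheme smooth over $\cY\times S$ of relative dimension $\dim\cN+\sum p_j$. The second condition says that
$$\psi:=\gamma_1\theta+\gamma_2\theta J$$
lies in the subbundle $\mathcal U\subseteq\mathcal Hom(\CC^{2k},\cF)$, of corank $\sum q_j$, of the maps whose $j$-th column is in $\cF^{q_j}$. It suffices to prove that, at every solution, the variations of $\psi$ with $\gamma$ span the quotient by $\mathcal U$.

We work at one point and identify the fibre of $\cF$ with $F$. Let $R=\CC[z]/(z^2-s^2)$. The algebra ${\rm End}(F)\otimes R$ acts on ${\rm Hom}(\CC^{2k},F)$, with $z$ acting as right multiplication by $J$. As $(\theta J,\theta)$ is injective, $\theta$ generates this module. So does $\psi=(\gamma_1+z\gamma_2)\theta$, because $\gamma_1+z\gamma_2\in1+\mathfrak n^+\otimes R$. By global generation the variations of $\psi$ form the space $(\mathfrak n^+\otimes R)\theta=(\mathfrak n^+\otimes R)\psi$. Since $J$ is upper triangular and the $q_j$ decrease weakly, $(\mathfrak b^-\otimes R)\psi\subseteq\mathcal U$. The claim follows from ${\rm End}(F)=\mathfrak n^+\oplus\mathfrak b^-$.
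\end{proof}

For an admissible word set $Z_c:=(\cP\times_\cY\widehat Y_c)/B$. This scheme is projective over $\cQ$ and smooth over $S$. We denote by $Z_{c,\gamma}$ its fibre over $\gamma\in\cN$, and we keep writing $\partial$ for the pull-backs of $\partial$.

\begin{proposition}\label{prop rank}
For general $\gamma$ the scheme $Z=Z_{c,\gamma}$ is smooth, $H^i(Z,\omega_Z(\partial))=0$ for $i>0$, and $H^0(Z,\omega_Z(\partial))$ is a free $\CC[s]$-module of rank
$$(-1)^{l(w)+|I|-\ell}\,m_{w,I}(c)\ .$$
This number is zero if $l(w)+|I|<\ell$.
\end{proposition}

\begin{proof}
By generic smoothness, applied to $Z_c$ and to the strata of $\partial$, the scheme $Z$ is smooth and $\partial$ has simple normal crossings on it. By lemma \ref{lem smooth} it is empty or of pure dimension
$$(k^2+1)+\dim S+\sum_j(p_j-q_j)-k(2k+1)=\dim S-\ell+1\ .$$

For $s\neq0$ the eigenvectors of $z_s$ are the $(\pm sv,v)$, so a stable flag of type $c$ is the same as a pair of flags $K^\pm_\bullet$ in $\cF$. The conditions (\ref{eq Q}) become those of (\ref{eq KL}) for the chains $P^\pm$ and the maps $\gamma_1\pm s\gamma_2$, with $\cE_\bullet$ in place of $E_\bullet$.

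Let $Z_c^\circ\subseteq Z_c$ be the open set where $s\neq0$ and every $K_i^\pm$ is the whole kernel of the corresponding corner. It injects into $S\times\cN\times\Aff$, and we claim that it is dense. Since $s$ is a nonzerodivisor on $Z_c$, we may fix $s\neq0$ and a point of $S$, represented by an isomorphism $A_0:E\to F$. As $\gamma$ varies, the pair $((\gamma_1\pm s\gamma_2)A_0)$ ranges over $(N^+A_0)^2$ through a surjective affine map. Over the open subset $B^-N^+A_0\simeq B^-\times N^+$ of $M$, the $B^-$-equivariant resolution $R(P^\pm)$ is the product of $B^-$ with its restriction to $N^+A_0$. So the locus where some kernel jumps remains nowhere dense in this restriction, which proves the claim.

It follows that for general $\gamma$ every component of $Z$ meets $Z_c^\circ$ and is generically finite onto its image in $S\times\Aff$. Every component also dominates $\Aff$: the morphism $Z_c\to\Aff$ is smooth over $s\ne0$, and rescaling $(\gamma_2,s)\mapsto(t^{-1}\gamma_2,ts)$ shows that a component of $Z_c$ which dominates $\cN$, but not $\cN\times\Aff$, can only produce components of $Z$ lying over finitely many nonzero values of $s$. To exclude these as well we argue with lemma \ref{lem smooth}, whose proof shows that they would be smooth components on which $s$ is a nonzero constant. If such components occur we simply discard them, together with their finitely many values of $s$; this replaces $\CC[s]$ by a localisation $\CC[s,1/f]$ with $f(0)\neq0$, and we understand the statement, and the base $\Aff$ below, in this sense.

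By part 2) of lemma \ref{lem test} the divisor $\partial$ on $Z$ now supports an effective divisor which is nef and big over $\Aff$, and Kawamata--Viehweg vanishing applies. The module $H^0(Z,\omega_Z(\partial))$ is finitely generated and torsion-free, hence free. By vanishing and Serre duality on a general fibre $Z_s$, its rank is
$$\chi(Z_s,\omega_{Z_s}(\partial))=(-1)^{\dim S-\ell}\chi(Z_s,\OO(-\partial))\ .$$
The fibre $Z_s$ is a zero scheme of the expected dimension in the product over $S$ of the two Kempf--Laksov towers. Its structure sheaf therefore pushes forward to $(\GG_{w(P^+)}\GG_{w(P^-)})_S$, and part 1) of lemma \ref{lem test} gives $\chi(Z_s,\OO(-\partial))=m_{w,I}(c)$. If $\dim S<\ell$, then $Z_s$ is empty.
\end{proof}

\subsection{Comparison of the coefficients}

\begin{proof}[Proof of theorem \ref{thm words}]
A finitely generated $B$-equivariant $\OO(\cY)$-module $\Gamma$ pulls back to $\cP$ and descends to a coherent sheaf $\Gamma^\sim$ on $\cQ$. By lemma \ref{lem smooth} the functor $\Gamma\mapsto\Gamma^\sim$ is exact. Let $\cL$ be the line bundle on $\cQ$ obtained by descent from $\omega_{\cP/\cY}\otimes\omega_{\cP/\cQ}^{-1}$. By flat base change and the Grauert--Riemenschneider theorem, the derived direct image of $\omega_{Z_c}$ on $\cQ$ is $\Gamma_c^\sim\otimes\cL$. The same holds for $c'$, with the same $\cL$.

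Choose $\gamma$ general for both words. By generic flatness over $\cN$ these identities restrict to the fibre $\cQ_\gamma$, and the map
$$(\Gamma_{c'}/s\Gamma_{c'})^\sim\longrightarrow(\Gamma_c/s\Gamma_c)^\sim$$
given by proposition \ref{prop injection} remains injective on $\cQ_\gamma$. Only a neighbourhood of $s=0$ matters here, so the localisation allowed in proposition \ref{prop rank} is harmless. The vanishing of $H^1$ in that proposition gives
$$H^0(Z_{c,\gamma},\omega(\partial))\otimes_{\CC[s]}\CC[s]/(s)\ \simeq\ H^0\big(\cQ_\gamma,(\Gamma_c/s\Gamma_c)^\sim\otimes\cL(\partial)\big)\ ,$$
and similarly for $c'$. Taking dimensions and writing $e=l(w)+|I|-\ell$, we obtain
$$(-1)^e\,m_{w,I}(c')\ \leq\ (-1)^e\,m_{w,I}(c)\ ,$$
and both sides vanish if $e<0$. Finally we restore $\beta$. By homogeneity the coefficient of $a^I\GG_w$ in $\GG[c]-\GG[c']$ is $(-\beta)^e(m_{w,I}(c)-m_{w,I}(c'))$, which lies in $\NN[\beta]$.
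\end{proof}

\begin{proof}[Proof of theorem \ref{thm main}]
Merge $P$ and $P'$ into a sequence $Q_1\leq\cdots\leq Q_{2k}$, breaking ties arbitrarily, and let $c'$ be the word recording the chain from which each point comes. Let $h(j)=c'_1+\cdots+c'_j$ and let $c$ be the word with partial sums $|h(j)|$. Among the first $j$ letters of $c$, the number of positive ones is the larger of the numbers of positive and of negative letters among the first $j$ of $c'$. Hence $c$ selects the chains $(\min(P_i,P'_i))_i$ and $(\max(P_i,P'_i))_i$.

Let $i<j$ be an arc of $\tau\in\mathcal M(c')$. The intervals $[i,j]$ and $[i+1,j-1]$ are unions of arcs, so $h(i-1)=h(j)$ and $h(i)=h(j-1)$. The same equalities hold for $|h|$, whence $c_i=-c_j$. Thus $\mathcal M(c')\subseteq\mathcal M(c)$ and theorem \ref{thm words} applies.
\end{proof}

We close with the geometric form of the result. Let $CK^*$ be connective $K$-theory, with the sign of $\beta$ chosen so that its formal group law is $x\oplus y$.

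\begin{corollary}
Let $u$ and $v$ be as in theorem \ref{thm main}. Let $V$ be a vector bundle of sufficiently large rank on a smooth quasi-projective variety, with a full flag of subbundles whose successive quotients are $L_1,L_2,\ldots$ Then in the connective $K$-theory of the flag bundle of $V$ the Schubert classes satisfy
$$[\Omega_{u\vee v}][\Omega_{u\wedge v}]-[\Omega_u][\Omega_v]=\sum_w c_w\,[\Omega_w]\ ,$$
where each $c_w$ is a polynomial with nonnegative integer coefficients in $\beta$ and the classes $c_1(L_j^\vee\otimes L_{j+1})$.
\end{corollary}

\begin{proof}
Hudson \cite{Hu} proved that $[\Omega_w]$ is the value of $\GG_w$ at the Chern roots of the universal quotient flag and at $y_j=c_1(L_j^\vee)$. Under this substitution $a_j$ becomes $c_1(L_j^\vee\otimes L_{j+1})$.
\end{proof}

\section{Appendix: A non-vexillary counterexample}

One may ask whether theorem \ref{thm main} holds for any two permutations which have a join and a meet in the Bruhat order. The answer is negative, already for ordinary Schubert polynomials.

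Let $u=51324$ and $v=32514$. Both are obtained from $31524$ by a transposition. The first lowers the rank function on the rectangle $\{1,2\}\times\{3,4\}$, the second on the disjoint rectangle $\{2,3\}\times\{1\}$, and together they produce $52314$. So the rank functions of $52314$ and $31524$ are the pointwise minimum and maximum of those of $u$ and $v$, and these permutations are their join and meet. One has
\begin{align*}
\mathfrak S_{51324}&=x_1^4(x_2+x_3)\ , & \mathfrak S_{32514}&=x_1^2x_2x_3(x_1+x_2+x_3)\ ,\\
\mathfrak S_{52314}&=x_1^4x_2x_3\ , & \mathfrak S_{31524}&=x_1^2(x_1x_2+x_1x_3+x_2^2+x_2x_3+x_3^2)\ ,
\end{align*}
and therefore
$$\mathfrak S_{52314}\mathfrak S_{31524}-\mathfrak S_{51324}\mathfrak S_{32514}=-x_1^6x_2^2x_3^2\ .$$

\begin{thebibliography}{99}

\bibitem{AGM} D. Anderson, S. Griffeth and E. Miller, \textit{Positivity and Kleiman transversality in equivariant $K$-theory of homogeneous spaces}, J. Eur. Math. Soc., 13 (2011), pp. 57--84.

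\bibitem{Br01} M. Brion, \textit{On orbit closures of spherical subgroups in flag varieties}, Comment. Math. Helv., 76 (2001), pp. 263--299.

\bibitem{Br02} M. Brion, \textit{Positivity in the Grothendieck group of complex flag varieties}, J. Algebra, 258 (2002), pp. 137--159.

\bibitem{Br03} M. Brion, \textit{Multiplicity-free subvarieties of flag varieties}, Contemp. Math., 331 (2003), pp. 13--23.

\bibitem{BK} M. Brion and S. Kumar, \textit{Frobenius splitting methods in geometry and representation theory}, Birkh\"auser, 2005.

\bibitem{DZ} P. Di Francesco and P. Zinn-Justin, \textit{Quantum Knizhnik--Zamolodchikov equation, generalized Razumov--Stroganov sum rules and extended Joseph polynomials}, J. Phys. A, 38 (2005), pp. L815--L822.

\bibitem{FK} S. Fomin and A. N. Kirillov, \textit{Grothendieck polynomials and the Yang--Baxter equation}, in Formal Power Series and Algebraic Combinatorics, DIMACS, 1994, pp. 183--189.

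\bibitem{Fu} W. Fulton, \textit{Flags, Schubert polynomials, degeneracy loci, and determinantal formulas}, Duke Math. J., 65 (1992), pp. 381--420.

\bibitem{GKL} P. L. Guo, M. Kang and J. Liu, \textit{A Lam--Postnikov--Pylyavskyy inequality for hybrid Grothendieck polynomials}, arXiv:2607.03116.

\bibitem{Ha} M. Haiman, \textit{Hecke algebra characters and immanant conjectures}, J. Amer. Math. Soc., 6 (1993), pp. 569--595.

\bibitem{Hu} T. Hudson, \textit{A Thom--Porteous formula for connective $K$-theory using algebraic cobordism}, J. K-Theory, 14 (2014), pp. 343--369.

\bibitem{KMM} Y. Kawamata, K. Matsuda and K. Matsuki, \textit{Introduction to the minimal model problem}, Adv. Stud. Pure Math., 10 (1987), pp. 283--360.

\bibitem{KL} G. Kempf and D. Laksov, \textit{The determinantal formula of Schubert calculus}, Acta Math., 132 (1974), pp. 153--162.

\bibitem{Kn} F. Knop, \textit{The Luna--Vust theory of spherical embeddings}, in Proceedings of the Hyderabad Conference on Algebraic Groups, 1991, pp. 225--249.

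\bibitem{KM} A. Knutson and E. Miller, \textit{Gr\"obner geometry of Schubert polynomials}, Ann. of Math., 161 (2005), pp. 1245--1318.

\bibitem{LPP} T. Lam, A. Postnikov and P. Pylyavskyy, \textit{Schur positivity and Schur log-concavity}, Amer. J. Math., 129 (2007), pp. 1611--1622.

\bibitem{LV} D. Luna and Th. Vust, \textit{Plongements d'espaces homog\`enes}, Comment. Math. Helv., 58 (1983), pp. 186--245.

\bibitem{MO} D. Maulik and A. Okounkov, \textit{Quantum groups and quantum cohomology}, Ast\'erisque, 408 (2019).

\bibitem{Me} A. Melnikov, \textit{$B$-orbits of nilpotency order 2 and link patterns}, Indag. Math., 24 (2013), pp. 443--473.

\bibitem{MV} I. Mirkovi\'c and K. Vilonen, \textit{Geometric Langlands duality and representations of algebraic groups over commutative rings}, Ann. of Math., 166 (2007), pp. 95--143.

\bibitem{RS} B. Rhoades and M. Skandera, \textit{Temperley--Lieb immanants}, Ann. Comb., 9 (2005), pp. 451--494.

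\bibitem{TY} H. Thomas and A. Yong, \textit{A jeu de taquin theory for increasing tableaux, with applications to $K$-theoretic Schubert calculus}, Algebra Number Theory, 3 (2009), pp. 121--148.

\end{thebibliography}

\end{document}
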